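\documentclass[11pt]{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\I}{J^\gamma_\lambda}
\newcommand{\JK}{J_{k,\lambda}}

\begin{document}
\title[Discrete fractional integrals]{A short proof of Kim's theorem on discrete fractional integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of J.~Kim turns an upper bound for the number of solutions of a Diophantine system into $l^p\to l^q$ estimates for a discrete fractional integral along a curve. We prove it in full by estimating the largest singular value of a finite matrix. The argument treats even and odd numbers of unknowns together, and it uses no refinement of sets, no Fourier analysis and no interpolation theorem.
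\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Fractional integration on $\Z^d$ inherits its $l^p\to l^q$ bounds from the Hardy-Littlewood-Sobolev inequality. Once the sum is confined to a curve, the bounds depend on the arithmetic of that curve. The model operators are
\begin{equation*}
I_{k,\lambda}(f)(n)=\sum_{m=1}^\infty \frac{f(n-m^k)}{m^\lambda},\qquad
\JK(f)(n)=\sum_{m=1}^\infty \frac{f(n-(m,m^2,\dots,m^k))}{m^\lambda},
\end{equation*}
on $\Z$ and $\Z^k$ respectively. The case $k=2$ was settled through the work of Stein and Wainger \cite{SW,SW2}, Oberlin \cite{O}, and Ionescu and Wainger \cite{IW}. For larger $k$, Pierce \cite{P} related $I_{k,\lambda}$ to mean values of Weyl sums.

Kim \cite{K} gave a criterion that applies to every injection $\gamma:\N\to\Z^d$. For finitely supported $f:\Z^d\to\mathbb{C}$, put
\begin{equation*}
\I(f)(n)=\sum_{m=1}^\infty \frac{f(n-\gamma(m))}{m^\lambda}.
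\end{equation*}
Given $r,P\in\N$ and $h\in\Z^d$, write $N^\gamma_r(P;h)$ for the number of solutions of
\begin{equation}\label{eqn:system}
\sum_{i=1}^r(-1)^{i+1}\gamma(m_i)=h,\qquad m_1,\dots,m_r\in\{1,\dots,P\}.
\end{equation}
Below, $1\le p,q\le\infty$, and $q'$ is the exponent conjugate to $q$. Constants implied by $\ll$ may depend on $\gamma$ and on the exponents, but never on $P$, $h$, or the sets and functions involved.

\begin{thm}[Kim {\cite[Theorem 1.1]{K}}]\label{thm:main}
Let $r\in\N$, $s=\lceil r/2\rceil$ and $\delta>0$. Assume that $N^\gamma_r(P;h)\ll P^{r-\delta+\epsilon}$ for every $\epsilon>0$. If $1-\frac{\delta}{r}<\lambda<1$, then $\I$ has a bounded extension from $l^p(\Z^d)$ to $l^q(\Z^d)$ whenever
\begin{itemize}
\item[(i)] $\frac1q<\frac1p-\frac{1-\lambda}{\delta}$ and
\item[(ii)] $\frac1p>\frac{s}{\delta}(1-\lambda)$, $\frac1q<1-\frac{s}{\delta}(1-\lambda)$.
\end{itemize}
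\end{thm}

Two approaches to such estimates are in use. The proof in \cite{K}, which follows \cite{O}, applies Christ's method of refinements \cite{C} to obtain restricted weak-type bounds. These are extended to complex $\lambda$, and the theorem is reached by real interpolation followed by analytic interpolation. Later work \cite{DHV,H} adds a pruning step to the refinements, in order to exploit counts that exclude diagonal solutions.

The second approach uses the Fourier transform \cite{P,HKLMY}. Its shortest form combines Parseval's identity, the Hausdorff-Young inequality and interpolation; see \cite[Section 2.2]{DHV}. It needs $r$ to be even. If $r=2s-1$, one can add an unknown to \eqref{eqn:system}, but this loses the range $1-\frac{\delta}{2s-1}<\lambda\le1-\frac{\delta}{2s}$.

The purpose of this note is to prove Theorem \ref{thm:main} without either of these methods. Restrict the operator $f\mapsto\sum_{m\le P}f(\cdot-\gamma(m))$ to a pair of finite sets, and call the resulting matrix $M$. The product $MM^*M\cdots$ of $r$ factors has norm $\|M\|^r$, and each of its entries counts some of the solutions of \eqref{eqn:system}. This bounds $\|M\|$ at once, and replaces the refinements.

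We add three comments.
\begin{enumerate}
\item Two elementary steps replace the interpolation theorems. One is a geometric mean of two numerical bounds. The other is an integration over level sets, which converges because a function of $l^p$ norm one is bounded by one.

\item Singular values of convolution matrices restricted to finite sets are the basis of the eigenvalue method in additive combinatorics; see Shkredov \cite[Section 4]{Sh}. Our Lemma \ref{lem:count} is an instance of that idea. The inequality itself is not new: up to a constant it is what the refinements yield in \cite{K}. It also follows from lower bounds for the sum of the entries of $MM^*M\cdots$, due to Atkinson, Watterson and Moran \cite{AWM} for three factors and extended to longer products in \cite{BHNR}. Our observation is that the norm of the product is enough, and the norm is known exactly.

\item The dyadic passage from averages to fractional integrals is standard; compare \cite[Section 2]{HKLMY}.
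\end{enumerate}

Section \ref{sec:moment} recalls what the theorem gives for $\JK$. The whole proof of Theorem \ref{thm:main} is in Section \ref{sec:pf}, which depends on no other section. In Section \ref{sec:hyp} we recover Kim's estimate for the hyperbolic paraboloid, and in the Appendix we treat equality in (i) when the hypothesis holds with $\epsilon=0$.

\section{The operator $\JK$}\label{sec:moment}
Let $k\ge3$ and $\gamma(m)=(m,m^2,\dots,m^k)$. Vinogradov's mean value theorem, in the sharp form proved by Wooley \cite{W} for $k=3$ and by Bourgain, Demeter and Guth \cite{BDG} for $k\ge4$, states that
\begin{equation*}
N^\gamma_{2s}(P;0)\ll P^\epsilon\big(P^s+P^{2s-k(k+1)/2}\big)
\end{equation*}
for all $s\in\N$ and $\epsilon>0$. By the Cauchy-Schwarz inequality, $N^\gamma_{2s}(P;h)\le N^\gamma_{2s}(P;0)$. So Theorem \ref{thm:main} applies with $s=\delta=k(k+1)/2$ and $r=2s$. The outcome was anticipated in \cite[Section 2]{K}.

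\begin{cor}
For $k\ge3$ and $\frac12<\lambda<1$, the operator $\JK$ is bounded from $l^p(\Z^k)$ to $l^q(\Z^k)$ whenever
\begin{itemize}
\item[(i)] $\frac1q<\frac1p-\frac{2}{k(k+1)}(1-\lambda)$ and
\item[(ii)] $\frac1p>1-\lambda$, $\frac1q<\lambda$.
\end{itemize}
\end{cor}

Apart from the case of equality in (i), these conditions are necessary \cite[Section 5.1]{K}. Reaching all $0<\lambda<1$ by this route would require a sharp count with $k(k+1)-1$ unknowns, which is one reason to allow odd $r$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}
For $P\in\N$ and nonempty finite sets $E,F\subset\Z^d$, let
\begin{equation*}
A_P=\#\{(y,m)\in F\times\{1,\dots,P\}: y-\gamma(m)\in E\},\qquad N_P=\max_h N^\gamma_r(P;h).
\end{equation*}
Clearly $A_P\le P|F|$. We need one more bound.

\begin{lemma}\label{lem:count}
$A_P^{\,r}\le N_P\,|E|^s|F|^{r+1-s}$.
\end{lemma}

\begin{proof}
For $y\in F$ and $x\in E$, set $M(y,x)=1$ if $y-x\in\{\gamma(1),\dots,\gamma(P)\}$, and $M(y,x)=0$ otherwise. Let $W=MM^*MM^*\cdots$, with $r$ factors. This is an $F\times G$ matrix, where $G=E$ for odd $r$ and $G=F$ for even $r$. The entry $W(y,z)$ counts the walks
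\begin{equation*}
y,\quad y-\gamma(m_1),\quad y-\gamma(m_1)+\gamma(m_2),\quad\dots\qquad(m_i\le P)
\end{equation*}
that alternate between $F$ and $E$ and arrive at $z$ after $r$ steps. Each such walk solves \eqref{eqn:system} with $h=y-z$, so $0\le W(y,z)\le N_P$.

Let $\sigma=\|M\|_{l^2\to l^2}$ be the largest singular value of $M$, and take unit vectors $\phi,\psi$ with $M\phi=\sigma\psi$ and $M^*\psi=\sigma\phi$. Then $W$ sends $\phi$ (for odd $r$) or $\psi$ (for even $r$) to $\sigma^r\psi$. By the Cauchy-Schwarz inequality,
\begin{equation*}
\sigma^r\le\Big(\sum_{y,z}W(y,z)^2\Big)^{1/2}\le N_P(|F||G|)^{1/2}.
\end{equation*}
Since $A_P=\inn{M\chi_E,\chi_F}\le\sigma(|E||F|)^{1/2}$, we get $A_P^{\,r}\le N_P|E|^{r/2}|F|^{(r+1)/2}|G|^{1/2}$. For either parity of $r$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $(\theta,u,v)=(\frac{1-\lambda}{\delta},\frac1p,\frac1{q'})$, the conditions on $\lambda,p,q$ read
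\begin{equation}\label{eqn:exponents}
0<\theta<1/r,\qquad u+v>1+\theta,\qquad u,v>s\theta.
\end{equation}
In particular $p,q'<\infty$. As the inequalities are strict, we can fix $\theta>\frac{1-\lambda}{\delta}$, $u<\frac1p$ and $v<\frac1{q'}$ that still satisfy \eqref{eqn:exponents}. Fix also $\epsilon>0$ with $(\delta-\epsilon)\theta>1-\lambda$.

Suppose that $|F|\le|E|$. Write $A_P=A_P^{1-r\theta}A_P^{r\theta}$, and apply $A_P\le P|F|$ to the first factor and Lemma \ref{lem:count} to the second. With \eqref{eqn:exponents} and $N_P\ll P^{r-\delta+\epsilon}$, this gives
\begin{equation*}
A_P\le P^{1-r\theta}N_P^{\theta}\,|F|^{1+\theta}\Big(\frac{|E|}{|F|}\Big)^{s\theta}\ll P^{1-(\delta-\epsilon)\theta}|E|^u|F|^v.
\end{equation*}
The final bound also holds when $|E|<|F|$, because replacing $(\gamma,E,F,u,v)$ by $(-\gamma,F,E,v,u)$ changes none of $A_P$, $N_P$ and \eqref{eqn:exponents}. Now $m^{-\lambda}\le2\cdot2^{-\lambda j}$ for $2^{j-1}<m\le2^j$, and $1-(\delta-\epsilon)\theta<\lambda$. Hence
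\begin{equation}\label{eqn:sets}
\inn{\I\chi_E,\chi_F}\le2\sum_{j\ge0}2^{-\lambda j}A_{2^j}\ll|E|^u|F|^v.
\end{equation}

Finally, let $f,g\ge0$ be finitely supported, with $\|f\|_p=\|g\|_{q'}=1$. Then $f\le1$, so $f=\int_0^1\chi_{\{f>t\}}\,dt$, and $|\{f>t\}|\le t^{-p}$. The same holds for $g$ with $q'$ in place of $p$. Applying \eqref{eqn:sets} to the level sets, we obtain
\begin{equation}\label{eqn:functions}
\inn{\I f,g}\ll\int_0^1t^{-pu}\,dt\int_0^1\tau^{-q'v}\,d\tau\ll1,
\end{equation}
since $pu<1$ and $q'v<1$. As $|\I f|\le\I|f|$ for complex $f$, the theorem follows by duality and density.
\end{proof}

\section{The hyperbolic paraboloid in $\Z^3$}\label{sec:hyp}
Sums over a higher-dimensional lattice reduce to Theorem \ref{thm:main} once the lattice points are listed in order of length. We carry this out for the surface considered in \cite[Section 4]{K}. Let $B(x,y)=x_1y_1-x_2y_2$ for $x,y\in\Z^2$, and let
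\begin{equation*}
\mathcal{P}_\lambda f(n)=\sum_{x\in\Z^2\setminus\{0\}}\frac{f(n-(x,B(x,x)))}{|x|^{2\lambda}},\qquad n\in\Z^3.
\end{equation*}

\begin{thm}[Kim {\cite[Theorem 4.1]{K}}]
For $0<\lambda<1$, the operator $\mathcal{P}_\lambda$ is bounded from $l^p(\Z^3)$ to $l^q(\Z^3)$ whenever
\begin{itemize}
\item[(i)] $\frac1q<\frac1p-\frac12(1-\lambda)$ and
\item[(ii)] $\frac1p>1-\lambda$, $\frac1q<\lambda$.
\end{itemize}
\end{thm}

\begin{proof}
List $\Z^2\setminus\{0\}$ as $w_1,w_2,\dots$ with $|w_m|$ nondecreasing, so that $m\ll|w_m|^2\ll m$. For $\gamma(m)=(w_m,B(w_m,w_m))$ we have $|\mathcal{P}_\lambda f|\ll\I|f|$. We claim that $N^\gamma_3(P;h)\ll P^{1+\epsilon}$.

For $h=(w,t)\in\Z^2\times\Z$, we must count triples $x,y,z$ of vectors of length $O(P^{1/2})$ with
\begin{equation*}
x-z+y=w,\qquad B(x,x)-B(z,z)+B(y,y)=t.
\end{equation*}
Such a triple is determined by $X=x-z$ and $Y=y-z$, and these satisfy $X_1Y_1-X_2Y_2=c$, where $c=(B(w,w)-t)/2$. We may assume $c\in\Z$. Let $\rho(n)$ count the factorizations $n=ab$ with $|a|,|b|\le CP^{1/2}$, for a large constant $C$. Then $\sum_n\rho(n)\ll P$ and $\rho(0)\ll P^{1/2}$. For $n\ne0$, the divisor bound $d(|n|)\ll|n|^\epsilon$ \cite[Chapter 18]{HW} gives $\rho(n)\ll P^\epsilon$. Thus
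\begin{equation*}
N^\gamma_3(P;h)\le\sum_n\rho(n)\rho(n-c)\le\sum_n\rho(n)^2\ll P^{1+\epsilon}.
\end{equation*}
Theorem \ref{thm:main} with $r=3$ and $\delta=2$ now covers $\frac13<\lambda<1$.

If $\lambda\le\frac13$, use (ii) to choose $0<\kappa<\lambda$ with $1-\kappa<\min(\frac1p,\frac1{q'})$. Injectivity gives $A_P\le|E||F|$, so Lemma \ref{lem:count} yields
\begin{equation*}
A_P=A_P^{1-3\kappa}A_P^{3\kappa}\ll P^{(1+\epsilon)\kappa}(|E||F|)^{1-\kappa}.
\end{equation*}
Taking $(1+\epsilon)\kappa<\lambda$, we get \eqref{eqn:sets} and then \eqref{eqn:functions} with $u=v=1-\kappa$.
\end{proof}

\section{Appendix}
\subsection{Equality in condition (i)}
It is remarked in \cite{K}, without details, that an interpolation argument of Bourgain \cite{B} gives the following complement to Theorem \ref{thm:main}. We derive it from Lemma \ref{lem:count}, using Bourgain's device of balancing two geometric series and a standard decomposition by size of support (compare \cite{KT}).

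\begin{prop}
If $N^\gamma_r(P;h)\ll P^{r-\delta}$, then Theorem \ref{thm:main} also holds with equality in \textup{(i)}.
\end{prop}

\begin{proof}
Put $\theta=\frac{1-\lambda}{\delta}$, $u=\frac1p$ and $v=\frac1{q'}$. Then $u+v=1+\theta$ and $\eta=\min(u,v)-s\theta>0$. Let $|F|\le|E|$ and $R=|E|^s|F|^{1-s}\ge1$. Our two bounds for $A_P$ give
\begin{align*}
\inn{\I\chi_E,\chi_F}&\ll|F|\sum_{j\ge0}2^{(1-\lambda)j}\min\{1,(2^{-\delta j}R)^{1/r}\}\\
&\ll|F|R^\theta\le|E|^u|F|^v\big(|F|/|E|\big)^\eta.
\end{align*}
Here we split the sum at $2^{\delta j}=R$ and used $0<1-\lambda<\delta/r$. By the symmetry used in Section \ref{sec:pf}, the case $|E|<|F|$ gives the same bound with the last ratio inverted.

Given a finitely supported $f\ge0$, list $\Z^d$ as $n_1,n_2,\dots$ with $f(n_l)$ nonincreasing. For $i\ge0$, let $E_i=\{n_l:2^i\le l<2^{i+1}\}$ and $a_i=2^{i/p}f(n_{2^i})$. Then $|E_i|=2^i$, $f\le\sum_i2^{-i/p}a_i\chi_{E_i}$ and $\|a\|_p^p\le2\|f\|_p^p$. Define $F_k$ and $b_k$ in the same way from $g\ge0$ and $q'$. By H\"older's inequality for each fixed value of $i-k$, and since $q'\le p'$,
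\begin{equation*}
\inn{\I f,g}\ll\sum_{i,k\ge0}2^{-\eta|i-k|}a_ib_k\ll\|a\|_p\|b\|_{p'}\ll\|f\|_p\|g\|_{q'}.\qedhere
\end{equation*}
\end{proof}

\end{document}
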